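# Minimal differential primary decompositions over arbitrary fields, over rings, and on singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cid-Ruiz and Sturmfels showed that, over a perfect field, the least size of a differential primary decomposition is the arithmetic multiplicity. They stated that perfectness cannot be dropped. We prove the theorem over every field, and also for formal and convergent power series rings. We determine the optimal orders of the operators, and we prove the lower bound without their localization hypothesis. Over an arbitrary Noetherian base ring we give an exact existence criterion and sharp counts. Finally, we show that an algebra essentially of finite type over a field describes all of its ideals by its own differential operators if and only if it is a finite product of $D$-simple rings.

## 1. Introduction

Throughout, $R$ is a Noetherian algebra over a Noetherian ring $A$, and $M$ is a finitely generated $R$-module. An *operator* is an $A$-linear differential operator between $R$-modules. We write $[\delta,r](f)=\delta(rf)-r\delta(f)$, and $D_R$ for the ring of operators $R\to R$. We abbreviate "essentially of finite type" to e.f.t.

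For a prime $\mathfrak p$ of $R$, let $k(\mathfrak p)$ be its residue field and let $\mathfrak q$ be its contraction to $A$. Put
$$H_{\mathfrak p}=H^0_{\mathfrak p}(M_{\mathfrak p}),\qquad \operatorname{mult}(\mathfrak p)=\ell(H_{\mathfrak p}),$$
where $\ell$ is length over $R_{\mathfrak p}$. This number is nonzero exactly when $\mathfrak p\in\operatorname{Ass}M$. The *arithmetic multiplicity* of $M$ is $\sum_{\mathfrak p}\operatorname{mult}(\mathfrak p)$.

A *description* of $M$ is a finite family of operators $\delta_i:M\to R/\mathfrak p_i$ with zero common kernel. The primes $\mathfrak p_i$ are arbitrary and may repeat, and we say that $\delta_i$ is *at* $\mathfrak p_i$. For $M=R/I$, a description is a differential test for membership in $I$.

A description is a *differential primary decomposition* if it satisfies two further conditions:

- every $\mathfrak p_i$ is associated to $M$;
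- for each $\mathfrak p\in\operatorname{Ass}M$, the localizations of the $\delta_i$ with $\mathfrak p_i\subseteq\mathfrak p$ have zero common kernel on $M_{\mathfrak p}$.

This is [CS, Definitions 3.2 and 4.1], stated for the quotient module. The classical Ehrenpreis–Palamodov form asks for operators with values in $R$:
$$I=\{f\in R:\ \delta_i(f)\in\mathfrak p_i\text{ for }i=1,\dots,s\},\qquad \delta_i\in D_R.\tag{1}$$

### Previous results

Existence of descriptions of primary ideals goes back to Ehrenpreis and Palamodov. For algebraic versions see Brumfiel [Br] and Oberst [O], and for the analytic setting see Björk [Bj]. Cid-Ruiz [C] proved existence when $R$ is e.f.t. over a domain $A$ and $\mathfrak q=0$. He also bounded the largest order in the separable case.

The best known result on minimality is the following.

> **Theorem** (Cid-Ruiz and Sturmfels [CS, Theorems 3.6 and 4.6, Corollary 4.7]). Let $R$ be e.f.t. over a perfect field. Every differential primary decomposition has at least $\operatorname{mult}(\mathfrak p)$ operators at each $\mathfrak p$, and some decomposition attains all these bounds. If $R$ is formally smooth and $M=R/I$, it can be taken in the form (1).

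Algorithms and another treatment for polynomial rings appear in [CC, CHL]. The form (1) can fail for singular rings [C, Example 5.2]. In mixed characteristic, De Stefani, Grifo and Jeffries [DGJ1, DGJ2] described symbolic powers of primes by combining operators with $p$-derivations.

### New results

For $j\ge0$, let $Z^j_{\mathfrak p}\subseteq H_{\mathfrak p}$ be the common kernel of the localizations of all operators $M\to R/\mathfrak p$ of order $<j$. It is a submodule, and Lemma 4 computes it by a Taylor expansion. Put $\mu_j(\mathfrak p)=\ell(Z^j_{\mathfrak p})$. Thus $\mu_0(\mathfrak p)=\operatorname{mult}(\mathfrak p)$.

**Theorem A.** *Let $A=K$ be any field. Let $R$ be e.f.t. over $K$, or a quotient of $K[[x_1,\dots,x_n]]$, or, for $K=\mathbb C$, a quotient of $\mathbb C\{x_1,\dots,x_n\}$.*

1. *Every description of $M$ has at least $\mu_j(\mathfrak p)$ operators of order $\ge j$ at $\mathfrak p$, for all $\mathfrak p$ and $j$.*
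2. *There is a differential primary decomposition attaining all these bounds simultaneously. In particular, the least size of a description is the arithmetic multiplicity.*
3. *If $R$ is e.f.t. and $k(\mathfrak p)/K$ is separable, then $Z^j_{\mathfrak p}=H_{\mathfrak p}\cap\mathfrak p^jM_{\mathfrak p}$.*

Part 1 strengthens [CS] even over $\mathbb C$. It bounds the orders, and it applies to every representation (1), without any localization condition. It therefore answers Problem (b) of [CS] in the form originally posed.

Theorem A contradicts [CS, Example 4.8]. There $K=\mathbb F_p(u)$ and $\mathfrak p=(x^p-u)\subset K[x]$, and $\mathfrak p^2$ is said to require $p+1$ operators. But the $p$-th Hasse derivative satisfies $\partial^{[p]}((x^p-u)g)\equiv g \pmod{\mathfrak p}$. Hence two operators suffice:
$$\mathfrak p^2=\{f:\ f\in\mathfrak p,\ \partial^{[p]}f\in\mathfrak p\}.$$

The lower bound also needs a different argument. The proof in [CS] bounds the number of operators below by the dimension of the bimodule they generate, and that inequality can fail. For example, $1+d/dx$ is injective on $\mathbb Q(x)$, so it is by itself a decomposition of $M=\mathbb Q[x]$. Yet it generates a two-dimensional bimodule.

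Over a general base ring we also allow the targets to be thickened along the base. A *thick description* is a finite family of operators $M\to T_i$ with zero common kernel, where $T_i$ is an $R_{\mathfrak p_i}$-module of finite length with $(0:_{T_i}\mathfrak q_i)\cong k(\mathfrak p_i)$. Over a field this forces $T_i\cong k(\mathfrak p_i)$.

**Theorem B.** *Let $R$ be e.f.t. over any Noetherian ring $A$.*

1. *$M$ has a description if and only if $H_{\mathfrak p}\cap\mathfrak qM_{\mathfrak p}=0$ for all $\mathfrak p\in\operatorname{Ass}M$. In that case parts 1 and 2 of Theorem A hold.*
2. *Let $R$ be a localization of $A[x_1,\dots,x_n]$. Every $M$ has a thick description with exactly $\ell(0:_{H_{\mathfrak p}}\mathfrak q)$ operators at each $\mathfrak p$. No thick description has fewer at any $\mathfrak p$.*
3. *Let $A=\mathbb Z$ and $R=\mathbb Z[x_1,\dots,x_n]$, and put $d_p(f)=(f(x_1^p,\dots,x_n^p)-f^p)/p$. Every ideal $I$ equals $\{f:\theta_i(f)\in\mathfrak p_i\text{ for all }i\}$, with exactly $\operatorname{mult}(\mathfrak p)$ maps $\theta_i$ at each $\mathfrak p$, computed for $M=R/I$. Here $\theta_i\in D_R$ if $\mathfrak p_i\cap\mathbb Z=0$, and $\theta_i=d_p^{\,a_i}\circ\delta_i$ with $\delta_i\in D_R$ if $p\in\mathfrak p_i$.*

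Our third theorem determines when the original form (1) is available. A ring $R$ is *$D$-simple* if it has no nonzero proper $D_R$-stable ideal.

**Theorem C.** *Let $R$ be e.f.t. over any field $A=K$. The following are equivalent.*

- (a) *$R$ is a finite product of $D$-simple rings.*
- (b) *Every ideal has a representation (1).*
- (c) *Every ideal has a representation (1) that induces a differential primary decomposition with exactly $\operatorname{mult}(\mathfrak p)$ operators at each $\mathfrak p$.*

*When these hold, (c) also holds for submodules of $R^g$, with operators $R^g\to R$.*

Smith [S] proved that direct summands of polynomial rings are $D$-simple, and that an $F$-finite $F$-pure domain is $D$-simple if and only if it is strongly $F$-regular. So (c) holds for normal toric rings and for rings of polynomial invariants of linearly reductive groups. An $F$-pure domain e.f.t. over a perfect field satisfies (c) exactly when it is strongly $F$-regular.

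Section 7 shows that Theorem A does not extend to all excellent rings.

## 2. Standard facts

We use the following properties of operators; see [EGA, IV, §16.8] and [C, §2].

**(F1)** If $\delta:N\to N'$ has order $\le m$, then $\delta(\mathfrak a^{r+m}N)\subseteq\mathfrak a^rN'$ for every ideal $\mathfrak a$. In particular, operators are adically continuous.

**(F2)** An operator $N\to N'$ extends uniquely to an operator $W^{-1}N\to W^{-1}N'$, for any multiplicative set $W$. We denote the extension by the same letter. If $R$ is e.f.t. and $N$ is finitely generated, operators of order $\le m$ on $N$ correspond to linear maps on a finitely generated module of principal parts. In that case every operator $W^{-1}N\to W^{-1}N'$ has the form $w^{-1}\delta$, with $w\in W$ and $\delta:N\to N'$ an operator.

**(F3)** Let $S$ be a localization of $A[x]$, or $K[[x]]$, or $\mathbb C\{x\}$, in $n$ variables. Let $\partial^{[\alpha]}$ denote the Hasse derivatives. The operators $S\to N$ of order $\le m$ are exactly the maps
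$$f\mapsto\sum_{|\alpha|\le m}(\partial^{[\alpha]}f)\,n_\alpha ,$$
with uniquely determined $n_\alpha\in N$. For power series we assume that $N$ is finitely generated; the assertion then follows from the polynomial case by (F1) and density.

Since $\partial^{[\alpha]}\circ f$ equals $f\partial^{[\alpha]}$ plus terms of lower order, the module $D^m_S$ of operators of order $\le m$ is also free as a *right* $S$-module. Its rank is $\binom{m+n}{n}$.

## 3. Four lemmas

Lemmas 1 and 2 hold for any Noetherian $R$. The first iterates an observation of Brumfiel [Br, Proposition 1.3].

**Lemma 1 (selection).** *Let $H$ be an $R_{\mathfrak p}$-module of finite length. Let $\mathcal E$ be a set of operators $H\to k(\mathfrak p)$ that is closed under $\delta\mapsto[\delta,r]$ for $r\in R$. Then the common kernel $Z$ of $\mathcal E$ is an $R_{\mathfrak p}$-submodule, and it is the common kernel of $\ell(H/Z)$ members of $\mathcal E$.*

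*Proof.* We induct on $\ell(H)$. If all members vanish, there is nothing to prove. Otherwise choose a nonzero member of least order. Its commutators vanish, so it is $R$-linear, and hence $R_{\mathfrak p}$-linear. Its kernel $H'$ is a submodule of colength one that contains $Z$. Apply the induction hypothesis to the restrictions of the members of $\mathcal E$ to $H'$. ∎

**Lemma 2 (localization).** *Let $\delta_i:M\to T_i$ be finitely many operators, where $T_i$ is an $R_{\mathfrak p_i}$-module of finite length.*

- (a) *Suppose that, for every $\mathfrak p$, the operators at $\mathfrak p$ are jointly injective on $H_{\mathfrak p}$. Then the family is jointly injective on $M$. For every prime $\mathfrak P$, the operators with $\mathfrak p_i\subseteq\mathfrak P$ are jointly injective on $M_{\mathfrak P}$.*
- (b) *Suppose that the family is jointly injective on $M$, and let $Z\subseteq H_{\mathfrak p}$ be an $R_{\mathfrak p}$-submodule. Then there is a finitely generated $R$-submodule $N\subseteq Z$, with $N_{\mathfrak p}=Z$, on which the operators at $\mathfrak p$ are jointly injective.*

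We apply this to descriptions through the inclusions $R/\mathfrak p_i\subseteq k(\mathfrak p_i)$.

*Proof.* By (F2), $\delta_i$ factors through $M_{\mathfrak p_i}$.

(a) Let $0\ne f\in M$, and let $\mathfrak p$ be minimal over $\operatorname{Ann}f$. The image of $f$ in $M_{\mathfrak p}$ is a nonzero element of $H_{\mathfrak p}$. So some operator at $\mathfrak p$ does not kill $f$. The same argument works over $R_{\mathfrak P}$.

(b) Let $\Gamma=H^0_{\mathfrak p}(M)$. If $\mathfrak p_i\not\supseteq\mathfrak p$, then $\Gamma_{\mathfrak p_i}=0$, so $\delta_i$ kills $\Gamma$. If $\mathfrak p_i\supsetneq\mathfrak p$, then by (F1) $\delta_i$ kills $\mathfrak p_i^eM$ for large $e$. Choose $c\notin\mathfrak p$ in the product of these finitely many ideals $\mathfrak p_i^e$.

Every operator not at $\mathfrak p$ kills $c\Gamma$. Hence the operators at $\mathfrak p$ are jointly injective on $c\Gamma$, and therefore on its image $\Gamma'\subseteq H_{\mathfrak p}$. Since $\Gamma'_{\mathfrak p}=H_{\mathfrak p}$, we may take $N=\Gamma'\cap Z$. ∎

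In the next two lemmas, $R$ is as in Theorem A or Theorem B. The proof of Lemma 3 adapts the familiar growth argument for the Ore condition.

**Lemma 3 (rank inequality).** *Let $Z$ be an $R_{\mathfrak p}$-module of finite length with $\mathfrak qZ=0$. Let $N\subseteq Z$ be a finitely generated $R$-submodule with $N_{\mathfrak p}=Z$. If there is an injective operator $N\to(R/\mathfrak p)^s$, then $s\ge\ell(Z)$. If $R$ is e.f.t., the same holds for operators $N\to k(\mathfrak p)^s$.*

*Proof.* The source and target are modules over $\bar R=R/(\mathfrak qR+\mathfrak p^r)$ for large $r$. We choose an $A$-algebra map $P\to\bar R$ as follows.

- If $R$ is e.f.t., let $P=(A/\mathfrak q)[y_1,\dots,y_d]$, where the $y_i$ map to lifts of a transcendence basis of $k(\mathfrak p)/k(\mathfrak q)$ chosen in $R/\mathfrak p$.
- Otherwise let $P=K[[y_1,\dots,y_d]]$ or $\mathbb C\{y_1,\dots,y_d\}$, lifting a Noether normalization of $R/\mathfrak p$.

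In each case $P$ embeds in $R/\mathfrak p$, and $k(\mathfrak p)$ has finite degree $e$ over $L=\operatorname{Frac}P$. The ring $(R/\mathfrak p)\otimes_PL$ is a domain algebraic over $L$, hence a field. It follows that $\bar R\otimes_PL=\bar R_{\mathfrak p}$. So $N\otimes_PL=Z$ has dimension $a=e\,\ell(Z)$ over $L$, and $N$ contains a free submodule $P^a$.

The target embeds $P$-linearly in $L^b$, where $b=es$. The image of $P^a$ lies in a finitely generated $P$-submodule of $L^b$. In the e.f.t. case this follows from (F3); in the other cases it holds because $R/\mathfrak p$ is finite over $P$. Clearing denominators gives an injective operator of $P$-modules $\Delta:P^a\to P^b$, say of order $\le m$.

View $(D_P^\nu)^a$ as the set of operators $P\to P^a$ of order $\le\nu$. The map
$$(D^\nu_P)^a\longrightarrow(D_P^{\nu+m})^b,\qquad v\mapsto\Delta\circ v,$$
is injective and right $P$-linear. Comparing ranks by (F3) gives
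$$a\binom{\nu+d}{d}\le b\binom{\nu+m+d}{d}.$$
Letting $\nu\to\infty$ gives $a\le b$. ∎

Write $R$ as a quotient of a ring $S$ as in (F3). Operators between $R$-modules are the same over $R$ and over $S$. We regard $\mathfrak p$ as a prime of $S$ and put $F=k(\mathfrak p)$. Following the approach of [Br, C, CHS], consider the Taylor homomorphism
$$\tau:S_{\mathfrak p}\to F[[t_1,\dots,t_n]],\qquad \tau(f)=\sum_\alpha\overline{\partial^{[\alpha]}f}\;t^\alpha ,$$
where the bar denotes the residue class in $F$. Put $\widetilde M=F[[t]]\otimes_{S_{\mathfrak p}}M_{\mathfrak p}$.

**Lemma 4 (separation).**

- (a) *The common kernel on $M_{\mathfrak p}$ of the operators $M\to R/\mathfrak p$ of order $<j$ is the kernel of $M_{\mathfrak p}\to\widetilde M/(t)^j\widetilde M$.*
- (b) *The common kernel on $M_{\mathfrak p}$ of all operators $M\to R/\mathfrak p$ is $\mathfrak qM_{\mathfrak p}$.*

*Proof.* (a) Write $M=S^g/U$. By (F3), the operators $S^g\to S/\mathfrak p$ of order $<j$ are the maps $\lambda\circ\tau$, where $\lambda$ is an $F$-linear functional on $(F[[t]]/(t)^j)^g$ with values in $S/\mathfrak p$ on the monomial basis. Their localizations are given by the same formula. Every functional is of this kind after multiplication by a nonzero scalar.

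The set $\tau(S)$ spans $F[[t]]/(t)^j$ over $F$. Hence $\lambda\circ\tau$ kills $U$ if and only if $\lambda$ factors through $\widetilde M/(t)^j\widetilde M$. This proves (a).

(b) We claim that the local homomorphism $S_{\mathfrak p}/\mathfrak qS_{\mathfrak p}\to F[[t]]$ is flat. In the polynomial case it is obtained by localization from the flat maps
$$(A/\mathfrak q)[x]\to F[x]\to F[[x-\bar x]].$$

In the power series cases $\mathfrak q=0$, and $\tau$ is obtained from
$$S\to(S/\mathfrak p)[[t]]\to F[[t]].$$
The second map is localization at the prime $(t)$ followed by completion, so it is flat. The first map is local and sends the regular system of parameters $x_i$ to $\bar x_i+t_i$. This is a regular sequence, because in the completion it is the image of the sequence $t_i$ under an automorphism. So the first map is flat by the local criterion of flatness.

A flat local homomorphism is faithfully flat, so $M_{\mathfrak p}/\mathfrak qM_{\mathfrak p}$ embeds in $\widetilde M$. By Krull's intersection theorem, $\bigcap_j(t)^j\widetilde M=0$. Now (b) follows from (a). ∎

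## 4. Proofs of Theorems A and B(1)

By Lemma 4, the $Z^j_{\mathfrak p}$ form a descending chain of submodules of $H_{\mathfrak p}$ with intersection $H_{\mathfrak p}\cap\mathfrak qM_{\mathfrak p}$. If $A$ is a field, this intersection is zero.

**Construction.** Suppose that the intersection is zero for every associated prime. Since $H_{\mathfrak p}$ has finite length, $Z^j_{\mathfrak p}=0$ for large $j$.

For each $j$, apply Lemma 1 to the restrictions to $Z^j_{\mathfrak p}$ of the operators $M\to R/\mathfrak p$ of order $\le j$. We obtain $\mu_j(\mathfrak p)-\mu_{j+1}(\mathfrak p)$ operators whose common kernel on $Z^j_{\mathfrak p}$ is $Z^{j+1}_{\mathfrak p}$. They are nonzero on $Z^j_{\mathfrak p}$, so they have order exactly $j$.

Taken over all $j$, these operators are jointly injective on $H_{\mathfrak p}$, and exactly $\mu_j(\mathfrak p)$ of them have order $\ge j$. By Lemma 2(a), their union over the associated primes is a differential primary decomposition.

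**Necessity and the lower bound.** Suppose that a description is given. Apply Lemma 2(b) to $Z=H_{\mathfrak p}\cap\mathfrak qM_{\mathfrak p}$. All operators at $\mathfrak p$ vanish on $Z$, so $N=0$ and hence $Z=0$. This proves the necessity in B(1), and it also gives $\mathfrak qH_{\mathfrak p}=0$.

Next apply Lemma 2(b) to $Z=Z^j_{\mathfrak p}$. Operators at $\mathfrak p$ of order $<j$ vanish on $Z$. So those of order $\ge j$ are jointly injective on $N$. By Lemma 3, there are at least $\mu_j(\mathfrak p)$ of them.

**The separable case.** By (F1), $H_{\mathfrak p}\cap\mathfrak p^jM_{\mathfrak p}\subseteq Z^j_{\mathfrak p}$. For the converse, let $j\ge1$. By separability, $R_{\mathfrak p}/\mathfrak p^jR_{\mathfrak p}$ has a coefficient field $F'$ containing $K$.

Let $\lambda:M_{\mathfrak p}/\mathfrak p^jM_{\mathfrak p}\to k(\mathfrak p)$ be $F'$-linear. Then $[\lambda,c+v]=\lambda\circ v$ for $c\in F'$ and $v$ in the maximal ideal. So $\lambda$ is an operator of order $<j$. These maps have zero common kernel. By (F2), each is a scalar multiple of the localization of an operator $M\to R/\mathfrak p$ of order $<j$. This proves A(3). ∎

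## 5. Proofs of Theorems B(2) and B(3)

### Thick descriptions

Put $Z=(0:_{H_{\mathfrak p}}\mathfrak q)$ and $F=k(\mathfrak p)$. An operator $M\to T_i$ at $\mathfrak p$ is $A$-linear, so it maps $Z$ into $(0:_{T_i}\mathfrak q)\cong F$. The lower bound now follows from Lemmas 2(b) and 3.

For existence we use [EGA, $0_{\mathrm{III}}$, 10.3.1]. It provides a flat Noetherian local $A_{\mathfrak q}$-algebra $C$ with maximal ideal $\mathfrak qC$ whose residue field is the extension $F$ of $k(\mathfrak q)$. Lift $\bar x_i\in F$ to $\xi_i\in C$. We obtain local $A$-algebra homomorphisms
$$\varepsilon:R_{\mathfrak p}\to C,\quad x\mapsto\xi,\qquad\qquad \tau:R_{\mathfrak p}\to C[[t]],\quad x\mapsto\xi+t.$$

Let $E$ be the injective hull of $F$ over $C$, and put $T_a=(0:_E\mathfrak q^a)$ for $a\ge1$. Through $\varepsilon$, this is an $R_{\mathfrak p}$-module of finite length with $(0:_{T_a}\mathfrak q)=F$.

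The map $\tau$ is faithfully flat, since $A[x]\to C[x]\to C[[x-\xi]]$ is flat. So $M_{\mathfrak p}$ embeds in $M'=C[[t]]\otimes_{R_{\mathfrak p}}M_{\mathfrak p}$. Let $0\ne h\in M_{\mathfrak p}$. By Krull's theorem, $1\otimes h$ is nonzero in $M'/(\mathfrak q,t)^aM'$ for some $a$. Some $C$-linear map $\lambda$ from this quotient to $T_a$ does not kill it. The map $f\mapsto\lambda(1\otimes f)$ is an operator of order $<a$, because $\tau(r)-\varepsilon(r)\in(t)$ for all $r$.

Thus the operators $M\to T_a$, for all $a\ge1$, are jointly injective on $M_{\mathfrak p}$. Their restrictions to $Z$ take values in $F$ and are closed under commutators. By Lemma 1, some $\ell(Z)$ of them are jointly injective on $Z$.

The common kernel of these operators on $H_{\mathfrak p}$ is an $A$-submodule killed by a power of $\mathfrak q$. If it were nonzero, it would contain a nonzero element killed by $\mathfrak q$, that is, a nonzero element of $Z$. So it is zero, and Lemma 2(a) completes the proof of B(2). ∎

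For $A=\mathbb Z$ and $\mathfrak q=(p)$, we have $T_a\cong C/p^aC$. The conditions at $\mathfrak p$ are then congruences
$$\sum_\alpha c_\alpha\,(\partial^{[\alpha]}f)(\xi)\equiv0\pmod{p^a}.$$
For example, $\mathbb Z[x]/(p^2,px)$ has no description, by B(1). It has the thick description given by $f\equiv0\pmod p$ and $f(0)\equiv0\pmod{p^2}$.

### $p$-derivations

The use of $p$-derivations follows [DGJ1]. Let $M=R/I$. By the argument of Lemma 2(a), it suffices to find, for each associated prime $\mathfrak p$, a family of $\operatorname{mult}(\mathfrak p)$ maps $\theta$ of the stated form such that:

- $\theta(I)\subseteq\mathfrak p$ for each $\theta$;
- if the image of $f\in R$ in $M_{\mathfrak p}$ is a nonzero element of $H_{\mathfrak p}$, then $\theta(f)\notin\mathfrak p$ for some $\theta$.

If $\mathfrak p\cap\mathbb Z=0$, this follows from Lemma 4(b), Lemma 1 and (F3).

Suppose that $p\in\mathfrak p$, and put $\mathfrak m=\mathfrak pR_{\mathfrak p}$. The Frobenius lift $\phi:x_i\mapsto x_i^p$ extends to a local endomorphism of $R_{\mathfrak p}$, and $d_p$ extends with it. We have
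$$d_p(fg)=f^pd_p(g)+\phi(g)d_p(f),\qquad d_p(f+h)\equiv d_p(f)+d_p(h)\pmod h.$$
By induction on $r$, a congruence $f\equiv g\pmod{\mathfrak m^{r+1}}$ implies $d_pf\equiv d_pg\pmod{\mathfrak m^r}$. Also, for $a\ge1$, we have $d_p(p^av)=p^{a-1}v'$ with $v'\equiv v^p\pmod p$. Therefore
$$f\equiv p^av \pmod{\mathfrak m^{a+1}}\quad\Longrightarrow\quad d_p^{\,a}(f)\equiv v^{p^a}\pmod{\mathfrak m}.\tag{2}$$

Choose $a$ with $H_{\mathfrak p}\cap\mathfrak m^{a+1}M_{\mathfrak p}=0$, and let $\Lambda=R_{\mathfrak p}/\mathfrak m^{a+1}$. By Cohen's structure theorem, $\Lambda=C_0+\mathfrak m\Lambda$ for a subring $C_0$ that is a quotient of a discrete valuation ring with uniformizer $p$. Since $R_{\mathfrak p}$ is regular and $p\notin\mathfrak m^2$, we have $p^a\ne0=p^{a+1}$ in $C_0$. So $C_0$ is self-injective with socle $p^aC_0$.

Every $C_0$-linear map between $\Lambda$-modules is an operator. Indeed, its commutators with $C_0$ vanish, and so do its $(2a+1)$-fold commutators with elements of $\mathfrak m$.

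Take a composition series $H_{\mathfrak p}=G_0\supset\dots\supset G_s=0$, so that $s=\operatorname{mult}(\mathfrak p)$. By self-injectivity, the map $G_{i-1}\to G_{i-1}/G_i\cong p^aC_0$ extends to a $C_0$-linear map
$$\lambda_i:M_{\mathfrak p}/\mathfrak m^{a+1}M_{\mathfrak p}\to C_0\subseteq\Lambda .$$
By (F3), there are $\delta_i\in D_R$ and $w_i\notin\mathfrak p$ with $\delta_i(f)\equiv w_i\lambda_i(f)\pmod{\mathfrak m^{a+1}}$ for all $f\in R$. Put $\theta_i=d_p^{\,a}\circ\delta_i$.

If $f\in I$, then (2) with $v=0$ gives $\theta_i(f)\in\mathfrak p$. If the image of $f$ lies in $G_{i-1}\setminus G_i$, then (2) applies to $\delta_i(f)$ with $v$ a unit, so $\theta_i(f)\notin\mathfrak p$. This proves B(3). ∎

We claim no minimality in B(3), and for these non-additive maps it can fail. An integer $f$ has $d_2^2(f)$ even exactly when $f\equiv0,1,3,6\pmod 8$. So the ideal $(8)\subset\mathbb Z$, which has multiplicity three, is cut out by the two conditions that $d_2^2(f)$ and $d_2^2(-f)$ be even.

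## 6. Proof of Theorem C

The main step is a lifting theorem. Its proof uses the power series case of Lemma 4.

**Proposition 5.** *Let $R$ be a $D$-simple local ring, e.f.t. over a field $K$, with residue field $F$. Then every operator $R\to F$ is the reduction of an element of $D_R$.*

*Proof.* Let $(B,\mathfrak n)$ be the completion of the Noetherian ring $F\otimes_KR$ at the kernel of the multiplication map to $F$. It is a quotient of a power series ring over $F$. The map $R\to B$, $r\mapsto1\otimes r$, is flat and local, hence injective.

By (F1), each $\delta\in D_R$ extends $F$-linearly and continuously to an operator $\hat\delta$ on $B$. This extension is compatible with composition. Call an ideal of $B$ *stable* if every $\hat\delta$ preserves it.

Similarly, an operator $R\to F$ extends to an element of
$$B^\vee=\bigcup_j\operatorname{Hom}_F(B/\mathfrak n^j,F).$$
The reduction of $\delta\in D_R$ extends to $b\mapsto\hat\delta(b)\bmod\mathfrak n$. These functionals form an $F$-subspace of $B^\vee$, and it suffices to show that this subspace is all of $B^\vee$. The $F$-dual of $B^\vee$ is $B$. So we must show that
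$$\mathfrak a=\{b\in B:\ \hat\delta(b)\in\mathfrak n\text{ for all }\delta\in D_R\}$$
is zero.

The set $\mathfrak a$ is a closed $F$-subspace of $\mathfrak n$. It is preserved by every $\hat\delta$, and in particular by multiplication by $R$. So it is a proper stable ideal. By its definition, it contains every proper stable ideal.

*Step 1. The ring $R$ has a single associated prime $\eta$. Every associated prime of $B$ or of $B/\mathfrak a$ contracts to $\eta$.*

If $\mathfrak b$ is stable and $c\in B$, then $(\mathfrak b:c^\infty)$ is stable. Indeed, it is the kernel of $B\to(B/\mathfrak b)_c$, and operators localize by (F2). Intersecting over generators, $(\mathfrak b:\mathfrak c^\infty)$ is stable for every ideal $\mathfrak c$. The same holds in $R$.

Let $c\in R$ be non-nilpotent. Then $(0:_Rc^\infty)$ is proper and stable, hence zero. So the nilradical $\eta$ is the only associated prime of $R$. By flatness, $c$ is a nonzerodivisor on $B$.

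The ideal $\mathfrak a\cap R$ is proper and stable, hence zero. So $(\mathfrak a:_Bc^\infty)$ is proper and stable, and therefore equals $\mathfrak a$. Thus $c$ is also a nonzerodivisor on $B/\mathfrak a$. This proves Step 1.

*Step 2. Every operator $R\to k(\eta)$ is a $k(\eta)$-multiple of the reduction of an element of $D_R$.*

Lift a transcendence basis of $k(\eta)/K$ to obtain a subfield $K(y)$ of the Artinian local ring $R_\eta$. The ring $R_\eta$ is finite over it. By Hensel's lemma, the separable closure of $K(y)$ in $k(\eta)$ lifts to a subfield $L$ with $K(y)\subseteq L\subseteq R_\eta$.

Since $k(\eta)/L$ is purely inseparable, $R_\eta\otimes_LR_\eta$ is Artinian local. Its diagonal ideal is therefore nilpotent, so every $L$-linear map between $R_\eta$-modules is an operator. In particular, an $L$-linear section $k(\eta)\to R_\eta$ of the residue map is an operator. Compose the given operator with this section, and clear denominators by (F2).

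*Step 3. If $\mathfrak P\supseteq\mathfrak a$ is a prime of $B$ that contracts to $\eta$, then $\mathfrak aB_{\mathfrak P}=0$.*

Let $\theta:B\to B/\mathfrak P$ be any $F$-linear operator of $B$-modules. Its restriction to $R$ factors through a finitely generated module of principal parts. So the restriction takes values in a finite-dimensional $k(\eta)$-subspace of $k(\mathfrak P)$.

Expand it in a basis of that subspace, apply Step 2 to each coordinate, and clear denominators. We obtain $\delta_i\in D_R$ and $v,v_i\in B/\mathfrak P$, with $v\ne0$, such that
$$v\,\theta(b)=\sum_iv_i\,\hat\delta_i(b)\qquad\text{in }B/\mathfrak P$$
for all $b\in R$. Both sides are $F$-linear and $\mathfrak n$-adically continuous, so the identity holds for all $b\in B$.

Since $\hat\delta_i(\mathfrak a)\subseteq\mathfrak a\subseteq\mathfrak P$, we get $\theta(\mathfrak a)=0$. This holds for every $\theta$. Lemma 4(b), applied to the ring $B$ over the field $F$, now gives $\mathfrak aB_{\mathfrak P}=0$.

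*Step 4. We have $\mathfrak a=0$.*

Let $\mathfrak P$ be a minimal prime of $\mathfrak a$. By Steps 1 and 3, $\mathfrak aB_{\mathfrak P}=0$. So the stable ideal $(0:_B\mathfrak a^\infty)$ is not contained in $\mathfrak P$, and hence is not contained in $\mathfrak a$. It must be the unit ideal, which means that $\mathfrak a$ is nilpotent.

Therefore every associated prime of $B$ contains $\mathfrak a$. By Steps 1 and 3 again, $\mathfrak a$ vanishes after localizing at each associated prime of $B$. Hence $\mathfrak a=0$. ∎

**Proof of Theorem C.** (a)⇒(c). Each $R_{\mathfrak p}$ is a localization of a $D$-simple factor of $R$. A proper stable ideal of $R_{\mathfrak p}$ contracts to a proper stable ideal of that factor, so $R_{\mathfrak p}$ is $D$-simple.

By Proposition 5 and (F2), for every operator $\delta:R\to R/\mathfrak p$ there is $w\notin\mathfrak p$ such that $w\delta$ lifts to $D_R$. Multiplication by $w$ changes neither the kernel of $\delta$ nor the kernels of its localizations. Apply this to each operator in the decomposition of Theorem A(2). For submodules of $R^g$, apply it to the $g$ components of each operator, with a common $w$.

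(c)⇒(b) is immediate.

(b)⇒(a). Let $J$ be a $D_R$-stable ideal, and let $\mathfrak p\supseteq J$ be prime. A representation (1) of $\mathfrak p^r$ gives a description of $M=R/\mathfrak p^r$, and here $H_{\mathfrak p}=M_{\mathfrak p}$.

By (F2), $D_R$ preserves $J_{\mathfrak p}$. So the operators at $\mathfrak p$ in this description vanish on $Z=JM_{\mathfrak p}$. Lemma 2(b) gives $Z=0$, that is, $J_{\mathfrak p}\subseteq\mathfrak p^rR_{\mathfrak p}$. This holds for all $r$, so $J_{\mathfrak p}=0$.

Thus every stable ideal is locally zero or the unit ideal, and so is generated by an idempotent. Write $R=\prod R_i$ with each $\operatorname{Spec}R_i$ connected. By (F1), operators preserve the factors. A stable ideal of $R_i$ is therefore a stable ideal of $R$, and so equals $0$ or $R_i$. Hence each $R_i$ is $D$-simple. ∎

## 7. An excellent ring with no description

The following construction is in the style of Ferrand and Raynaud [FR].

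**Proposition 6.** *There is a one-dimensional excellent local $\mathbb Q$-algebra $R$ such that $M=R$ has no description over $A=\mathbb Q$.*

*Proof.* Let $u=e^z$, $L=\mathbb Q(z,u)\subset\mathbb Q((z))$ and $V=L\cap\mathbb Q[[z]]$. Then $V$ is a discrete valuation ring of characteristic zero, so it is excellent. Let $\partial$ be the derivation of $L$ with $\partial z=0$ and $\partial u=1$. Since $L$ is countable, we may choose $\omega\in\mathbb Q[[z]]\setminus L$. Put
$$R=\{a+b\epsilon\in L[\epsilon]/(\epsilon^2):\ a\in V,\ \ b-\omega\,\partial a\in\mathbb Q[[z]]\}.$$

This is a ring by the Leibniz rule. The projection $R\to V$ is onto, since $b$ can be taken to be the polar part of $\omega\,\partial a$. Its kernel is $\mathfrak p=\epsilon V=\epsilon R$. So $R$ is Noetherian and local with $R_{\mathrm{red}}=V$, and it is therefore excellent of dimension one. Also $R_{\mathfrak p}=R[1/z]=L[\epsilon]/(\epsilon^2)$.

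Suppose that a description exists. By Lemma 2(b), some operator $\delta:R\to V$ has a localization that is nonzero on $\epsilon L$. Replacing $\delta$ by an iterated commutator, we may assume that this restriction is nonzero and linear. Thus $\delta(b\epsilon)=cb$ with $0\ne c\in V$.

Define an operator of $V$-modules
$$\psi:V\to\mathbb Q((z)),\qquad\psi(a)=\delta(a)+c\,\omega\,\partial a,$$
where $\delta(a)\in L$ is computed in $R_{\mathfrak p}$. Given $a\in V$, choose $b$ with $a+b\epsilon\in R$. Then
$$\psi(a)=\delta(a+b\epsilon)-c\,(b-\omega\,\partial a)\in\mathbb Q[[z]].$$
So $\psi$ is an operator $V\to\mathbb Q[[z]]$, and it is $z$-adically continuous by (F1).

On $\mathbb Q[z]$ we have $\partial=0$, so there $\psi$ takes values in $V$. By (F3), $\psi=\sum_ig_i(d/dz)^i$ on $\mathbb Q[z]$, with finitely many $g_i\in V$. By density, the same formula holds on $V$. Hence $\psi(u)=u\sum_ig_i\in L$. But $\psi(u)=\delta(u)+c\,\omega\notin L$, a contradiction. ∎
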